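\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title[Cartan subgroups of o-minimal groups]{An elementary proof of the density of Cartan subgroups in o-minimal groups}
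\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a definably connected group in an o-minimal structure. Baro, Berarducci and Otero proved that the Cartan subgroups of $G$ have dense union and all have the same dimension. We give a short proof which uses neither the theory of algebraic groups nor Fr\'econ's linearity theorem. Over a real closed field it needs only linear algebra and first derivatives. The same method gives their other two main results in that setting: Cartan subgroups correspond bijectively to Cartan subalgebras, and each regular point lies in exactly one Cartan subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Following Chevalley, a \emph{Cartan subgroup} of a group $G$ is a maximal nilpotent subgroup $H$ such that $N_G(X)/X$ is finite whenever $X$ is normal and of finite index in $H$.

In a connected Lie group or a connected linear algebraic group, the Cartan subgroups cover a dense set. For groups definable in o-minimal structures, Baro, Jaligot and Otero \cite{BJO} showed that Cartan subgroups exist and asked whether this density holds. Baro, Berarducci and Otero answered the question in \cite[Cor.\,3.16]{BBO}: \emph{in a definably connected group of an arbitrary o-minimal structure, the Cartan subgroups have dense union and all have the same dimension.}

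Their proof, which is the only one we know of, transfers the result from algebraic groups. Fr\'econ's theorem \cite{Fre} reduces the problem to linear groups. A linear group is then compared with its Zariski closure, by means of algebraic hulls of Lie algebras and Chevalley's theory of Cartan subgroups of algebraic groups \cite[Ch.\,VI]{Che}. Here we argue inside the given group, and we assume no density theorem for any other class of groups.

In \S3 we prove the density theorem (Theorem \ref{main}). Suppose first that the structure expands a field. For $g\in G$, let $\h$ be the generalised eigenspace of $\Ad(g)$ for the eigenvalue $1$. The proof rests on two observations (Proposition \ref{key}). Firstly, $\h$ is always self-normalizing: otherwise some eigenvalue $\zeta\neq1$ of $\Ad(g)$ would be shared by an open set of elements of $G$, hence by all of them, including the identity. Secondly, if $g$ is regular then the elements of $N_G(\h)$ near $g$ are unipotent on $\h$, and a power map carries this property to the identity component of $N_G(\h)$. Thus $\h$ is a Cartan subalgebra, and it follows quickly that $g$ lies in a Cartan subgroup. For an arbitrary structure we follow the reduction in \cite{BBO}, but divide by the hypercentre instead of the centre. The theorem of Peterzil, Pillay and Starchenko on centreless groups \cite{PPS} then suffices, and its extension by Fr\'econ is not needed.

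In \S4 we show that each Cartan subalgebra is the Lie algebra of exactly one Cartan subgroup, given by the formula of Neeb \cite{Neeb} (Theorem \ref{corr}). The proof in \cite[\S4]{BBO} uses the connectedness of centralizers of algebraic tori and the structural result \cite[Cor.\,75]{BJO}. We replace these by a count of eigenvalues. Finally, in \S5 we deduce in a few lines the main results of \cite[\S5]{BBO} on regular points. The density theorem does not depend on these two sections.

Several ingredients come from earlier work. The identity principle (Lemma \ref{identity}) is essentially \cite[Prop.\,3.12]{BBO}, for which we give a shorter proof. Differentiating the conjugation map and the power map, and comparing eigenspaces near a regular point, are classical techniques of Lie theory (see for instance \cite[Ch.\,VII, \S4]{Bou} on regular points). Lemma \ref{nilp} extends \cite[Prop.\,3.7(1)]{BBO}, and Lemma \ref{carter} is a variant of \cite[Lem.\,5]{BJO}. The use of unipotence and finite order in Theorem \ref{corr} is due to Hofmann \cite{Hof}; see \cite[Prop.\,4.13]{BBO}. No result of \cite{BBO} is assumed.

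\section{Preliminaries}

\emph{Definable groups.} We use the basic theory of o-minimal structures \cite{vdD} and of groups definable in them \cite{Pil}. A definable group $G$ carries its definable manifold topology. Its identity component $G^o$ is its smallest definable subgroup of finite index, and has no nonempty proper definable clopen subset. We say \emph{connected} for definably connected. Quotients by definable normal subgroups are definable \cite[Thm.\,7.2]{Edm}. A definable set $U\sub G$ is \emph{large} if $\dim(G\setminus U)<\dim G$ or, equivalently, if it is dense.

The next two facts serve only to pass from expansions of fields to arbitrary structures. The first is elementary group theory.

\begin{fact}[{\cite[Lem.\,8 and Cor.\,10]{BJO}}]\label{abstract}
If $Z_m$ is a term of the upper central series of a group $G$, with $m$ finite, then the Cartan subgroups of $G$ are the preimages of those of $G/Z_m$. The Cartan subgroups of a finite direct product are the products of Cartan subgroups of the factors.
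\end{fact}

\begin{fact}[{\cite[Thms.\,3.1 and 3.2]{PPS}}]\label{centreless}
A connected centreless group definable in an o-minimal structure is definably isomorphic to a product $G_1\times\dots\times G_k$, where $G_i$ is a definable subgroup of $\GL(n_i,R_i)$ for some definable real closed field $R_i$.
\end{fact}

Here the structure induced on $R_i$ is an o-minimal expansion of that field, with the same notion of dimension, and $G_i$ is definable in it. This is all we shall use about $G_i$.

\medskip

\emph{Lie algebras.} Unless we say otherwise, we work in an o-minimal expansion of a real closed field $R$, and we put $K:=R(\sqrt{-1})$. Definable groups are then differentiable manifolds, definable subgroups are submanifolds, and definable homomorphisms are $C^1$. The Lie algebras of $G,H,L$ are written $\g,\h,\lf$. By the inverse function theorem \cite[Ch.\,7]{vdD}, a definable $C^1$ map whose differential at a point is surjective sends neighbourhoods of that point to neighbourhoods of its image.

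\begin{fact}[{\cite{OPP}, \cite[\S2]{PPS}}]\label{lie}
Let $G$ be a definable group.

$(1)$ If $f$ is a definable homomorphism on $G$, then $\Lie(\Ker f)=\Ker df$ and $\Lie(f(G))=df(\g)$.

$(2)$ The homomorphism $\Ad:G\to\Aut(\g)$ has differential $\ad$. If $G$ is connected, its kernel is $Z(G)$.

$(3)$ For a subspace $\h$ of $\g$, the group $N_G(\h):=\{x\in G:\Ad(x)\h=\h\}$ has Lie algebra $\n_\g(\h):=\{X\in\g:[X,\h]\sub\h\}$.

$(4)$ Connected definable subgroups of $G$ with the same Lie algebra are equal.
\end{fact}

A \emph{Cartan subalgebra} of $\g$ is a nilpotent subalgebra $\h$ with $\n_\g(\h)=\h$. All Cartan subalgebras have the same dimension $\rk\g$ \cite[Ch.\,VII, \S3]{Bou}. We also use the theorems of Engel and Lie, and Kolchin's theorem that a group of unipotent matrices is nilpotent \cite[Part I, Ch.\,V]{Ser}.

For $g\in G$ put
\[
\g^1(g):=\Ker(\Ad(g)-1)^{\dim\g},\qquad r(g):=\dim\g^1(g).
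\]
The map $\Ad(g)-1$ is nilpotent on $\g^1(g)$ and invertible on $\g/\g^1(g)$. The space $\g^1(g)$ is a subalgebra, because $\Ad(g)$ respects the bracket and acts unipotently on $\g^1(g)\otimes\g^1(g)$.

As in \cite{BBO}, the point $g$ is \emph{regular} if $r$ is constant near $g$. The set $\Reg(G)$ of regular points is the union of the interiors of the finitely many definable sets $r^{-1}(j)$, which cover $G$. Hence \emph{$\Reg(G)$ is definable, open and large}.

\section{Density of Cartan subgroups}

In this section $G$ is a connected definable group. We first show that, over a field, every regular point lies in a Cartan subgroup, and then we pass to arbitrary structures. We begin with the identity principle. By an \emph{algebraic} subset of $\End(V)$, where $V$ is a finite dimensional $R$-vector space, we mean the common zero set of some polynomial functions $\End(V)\to K$.

\begin{lem}\label{identity}
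Let $L$ be a connected definable group, $\rho:L\to\GL(V)$ a definable homomorphism, and $\Sigma\sub\End(V)$ an algebraic set. If $\rho^{-1}(\Sigma)$ has nonempty interior, then $\rho(L)\sub\Sigma$.
\end{lem}

\begin{proof}
Let $P$ be one of the polynomials defining $\Sigma$, and let $E$ be the finite dimensional space of polynomials of degree at most $\deg P$. For $x\in L$ put
\[
E_x:=\{F\in E: F\circ\rho\text{ vanishes near }x\}.
\]
The substitution $F(A)\mapsto F(\rho(x)A)$ maps $E_x$ isomorphically onto $E_e$, so all these spaces have the same dimension. Taking a basis of $E_x$, we see that $E_x\sub E_y$, and hence $E_x=E_y$, for all $y$ near $x$. Therefore the nonempty definable set $\{x\in L:P\in E_x\}$ is clopen, and so it is $L$.
\end{proof}

\begin{lem}\label{spread}
Let $g\in G$ and let $L\leq G$ be definable with $\g^1(g)\sub\lf$. Let $\Sigma\sub\End(\g)$ be algebraic and invariant under conjugation. If $\Ad(Lg)\sub\Sigma$, then $\Ad(G)\sub\Sigma$.
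\end{lem}

\begin{proof}
The differential at $(e,e)$ of the map $G\times L\to G$, $(a,y)\mapsto a(yg)a^{-1}g^{-1}$, is
\[
(X,Y)\mapsto(1-\Ad(g))X+Y.
\]
It is surjective, since $1-\Ad(g)$ is invertible modulo $\g^1(g)\sub\lf$. So the conjugates of $Lg$ cover a neighbourhood of $g$, and Lemma \ref{identity} applies.
\end{proof}

Next we relate nilpotency to unipotence.

\begin{lem}\label{nilp}
Let $L$ be a definable group.

$(1)$ If $L$ is nilpotent, then $\Ad(x)$ is unipotent on $\lf$ for all $x\in L$.

$(2)$ If $\Ad(x)$ is unipotent on $\lf$ for all $x\in L^o$, then $\lf$ is nilpotent.

$(3)$ If $\lf$ is nilpotent and $L=\langle g\rangle L^o$ with $\Ad(g)$ unipotent on $\lf$, then $L$ is nilpotent.
\end{lem}

\begin{proof}
For $x\in L$, the map $c_x:y\mapsto xyx^{-1}y^{-1}$ fixes $e$ and has differential $\Ad(x)-1$ there.

(1) Some iterate of $c_x$ is constant, so $\Ad(x)-1$ is nilpotent.

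(2) Given $X\in\lf$, take a definable curve $\alpha$ in $L^o$ with $\alpha(0)=e$ and $\alpha'(0)=X$. Then $\ad X=\lim_{t\to0}(\Ad(\alpha(t))-1)/t$ is a limit of nilpotent maps, so it is nilpotent. Now apply Engel's theorem.

(3) We use induction on $\dim L$. If $\lf=0$ then $L$ is cyclic. Otherwise the centre of $\lf$ is nonzero, and it is the Lie algebra of $Z(L^o)$ by Fact \ref{lie}. The restriction of $c_g$ to $Z(L^o)$ is an endomorphism with nilpotent differential, so its kernel $A$ is infinite. Since $A$ is central in $L$, and $L/A$ is nilpotent by induction, $L$ is nilpotent.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{key}
Let $g\in G$ and $\h:=\g^1(g)$. Then,

$(1)$ $\n_\g(\h)=\h$, and

$(2)$ if $g$ is regular, $\h$ is a Cartan subalgebra of $\g$.
\end{prop}

\begin{proof}
The group $N:=N_G(\h)$ contains $g$ and has Lie algebra $\n:=\n_\g(\h)$.

(1) Let $L$ be the kernel of the action of $N$ on $\n/\h$. Since $[\h,\n]\sub\h$, we have $\h\sub\lf$. Suppose that $\n\neq\h$, and let $\zeta\in K$ be an eigenvalue of $\Ad(g)$ on $\n/\h$. Then $\zeta\neq1$, by the definition of $\h$. Every element of $Lg$ acts on $\n/\h$ as $g$ does, so
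\[
\det(\Ad(x)-\zeta)=0
\]
for all $x\in Lg$. By Lemma \ref{spread} this holds for all $x\in G$, which is absurd for $x=e$.

(2) By (1), $\Lie(N)=\h$, and it remains to show that $\h$ is nilpotent. Let
\[
U:=\{x\in N:\Ad(x)\text{ is unipotent on }\h\}.
\]
For $x\in N$ near $g$, the map $\Ad(x)-1$ is still invertible on $\g/\h$, so $\g^1(x)\sub\h$, and equality holds because $r(x)=r(g)$. Thus $U$ is a neighbourhood of $g$ in $N$.

Choose $k\geq1$ with $g^k\in N^o$. The map
\[
N\to N,\qquad y\mapsto(yg)^kg^{-k}=y\,(gyg^{-1})\cdots(g^{k-1}yg^{1-k})
\]
has differential $1+\Ad(g)+\dots+\Ad(g)^{k-1}$ at $e$. This is invertible on $\h$, where its only eigenvalue is $k$. As $U$ is closed under $k$-th powers, it follows that $U$ is also a neighbourhood of $g^k\in N^o$. Unipotence is an algebraic condition, so $N^o\sub U$ by Lemma \ref{identity}. Hence $\h$ is nilpotent by Lemma \ref{nilp}(2).
\end{proof}

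It remains to go from subalgebras to subgroups.

\begin{lem}\label{carter}
$(1)$ Let $\h$ be a Cartan subalgebra of $\g$. Every nilpotent subgroup of $G$ containing $N_G(\h)^o$ lies in $N_G(\h)$, is definable with Lie algebra $\h$, and is contained in a Cartan subgroup of $G$.

$(2)$ Every Cartan subgroup $H$ of $G$ is definable, its Lie algebra $\h$ is a Cartan subalgebra, and $H^o=N_G(\h)^o$. In particular, $\dim H=\rk\g$.
\end{lem}

\begin{proof}
(1) Put $N:=N_G(\h)$, so that $\Lie(N)=\h$. We claim that $N_G(X)\leq N$ for every subgroup $X$ of finite index in $N$, definable or not. Indeed, if $a$ normalizes $X$, then the definable group $N\cap aNa^{-1}$ contains $X$, and therefore contains $N^o$. So $\h\sub\Ad(a)\h$, whence $a\in N$.

Let $M\geq N^o$ be nilpotent. By the claim, $M\cap N$ is self-normalizing in $M$. A nilpotent group has no proper self-normalizing subgroup, so $M\leq N$. Thus $M$ is a finite union of cosets of $N^o$, and there are only finitely many such groups $M$. In particular $M$ lies in a maximal nilpotent subgroup of $G$. The latter has finite index in $N$, so it is a Cartan subgroup by the claim.

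(2) The smallest definable subgroup containing a nilpotent subgroup is nilpotent \cite[Fact 3]{BJO}, so $H$ is definable by maximality. By Lemma \ref{nilp}, $\h$ is nilpotent. By Fact \ref{lie}(4) we have $N_G(\h)=N_G(H^o)$, and $H^o$ has finite index in this group since $H$ is a Cartan subgroup. Hence $N_G(\h)^o=H^o$ and $\n_\g(\h)=\h$.
\end{proof}

\begin{cor}\label{field}
Every regular point of $G$ lies in a Cartan subgroup.
\end{cor}

\begin{proof}
Let $g$ be regular. By Proposition \ref{key}, $\h:=\g^1(g)$ is a Cartan subalgebra. The group $\langle g\rangle N_G(\h)^o$ lies between $N_G(\h)^o$ and $N_G(\h)$, so it is definable with Lie algebra $\h$. It is nilpotent by Lemma \ref{nilp}(3), and we apply Lemma \ref{carter}(1).
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $G$ be a definably connected group in an arbitrary o-minimal structure. Then,

$(1)$ any two Cartan subgroups of $G$ have the same dimension, and

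$(2)$ the Cartan subgroups of $G$ cover a large definable subset of $G$; in particular, their union is dense.
\end{thm}

\begin{proof}
The terms $Z_m$ of the upper central series of $G$ are definable and have bounded dimension, so $Z_m/Z_{m-1}$ is finite for some $m\geq1$. For $x\in Z_{m+1}$, the map $y\mapsto[x,y]Z_{m-1}$ is a definable homomorphism from $G$ to this finite group. It is trivial because $G$ is connected, so $x\in Z_m$. Thus $G/Z_m$ is centreless.

By Fact \ref{centreless} there is a surjective definable homomorphism
\[
\pi:G\to G_1\times\dots\times G_k
\]
with kernel $Z_m$, where each $G_i$ is a connected group definable in an o-minimal expansion of a real closed field. By Fact \ref{abstract}, the Cartan subgroups of $G$ are the groups $\pi^{-1}(H_1\times\dots\times H_k)$ with $H_i$ a Cartan subgroup of $G_i$. By Lemma \ref{carter}(2) they are definable of dimension $\dim Z_m+\sum_i\rk\g_i$. By Corollary \ref{field} they cover
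\[
\Omega:=\pi^{-1}(\Reg(G_1)\times\dots\times\Reg(G_k)),
\]
which is large by the additivity of dimension.
\end{proof}

The remaining assertions of \cite[Cors.\,3.16 and 3.17]{BBO} were already known to follow from density, and we obtain them as in that paper. Let $R^o(G)$ be the identity component of the solvable radical of $G$, and let bars denote images modulo $R^o(G)$.

\begin{cor}
Let $G$ be as in Theorem \emph{\ref{main}}. Then,

$(1)$ finitely many translates of the union of the Cartan subgroups cover $G$;

$(2)$ the Cartan subgroups of $\overline G$ are the images of those of $G$, and

$(3)$ if $H$ is a Cartan subgroup of $G$, $a\in H$, and $\overline a$ lies in only one conjugate of $\overline{aH^o}$, then the $R^o(G)$-conjugates of $aH^o$ have dense union in $aH^oR^o(G)$.
\end{cor}

\begin{proof}
Finitely many translates of a large set cover $G$ \cite[Lem.\,2.4]{Pil}, which gives (1). That density implies (2) and (3) is \cite[Prop.\,85]{BJO}.
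\end{proof}

\begin{rem}
Connectedness is also assumed in \cite[Cor.\,3.16]{BBO}, and it cannot be dropped: the only Cartan subgroup of $\mathrm{O}(2,\mathbb R)$ is $\mathrm{SO}(2,\mathbb R)$.
\end{rem}

\section{The Cartan subgroup of a Cartan subalgebra}

We return to a connected group $G$ definable in an o-minimal expansion of $R$. Fix a Cartan subalgebra $\h$ of $\g$, and put $N:=N_G(\h)$ and $Q:=N^o$. By Lemma \ref{carter}, $\h$ is the Lie algebra of some Cartan subgroup. Our aim is to identify this subgroup and to show that it is unique.

Recall the root decomposition \cite[Ch.\,VII, \S\S1--2]{Bou}:
\[
\g\otimes K=\bigoplus_{\lambda\in\Lambda}V_\lambda,\qquad
V_\lambda:=\bigcap_{X\in\h}\Ker(\ad X-\lambda(X))^{\dim\g}.
\]
Here $\Lambda$ is the finite set of $R$-linear maps $\lambda:\h\to K$ with $V_\lambda\neq0$, and $V_0=\h\otimes K$. An element $x\in N$ sends $V_\lambda$ to $V_{\lambda\circ\Ad(x)^{-1}}$, so $N$ acts on $\Lambda$.

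\begin{definition}[{\cite{Neeb}, \cite[Def.\,4.2]{BBO}}]
The kernel of the action of $N$ on $\Lambda$ is denoted by $C(\h)$.
\end{definition}

The group $C(\h)$ is definable and has finite index in $N$, so it contains $Q$. It preserves each $V_\lambda$. For $x\in C(\h)$, let $S_\lambda(x)\sub K^\times$ be the set of eigenvalues of $\Ad(x)$ on $V_\lambda$.

\begin{lem}\label{separate}
$(1)$ For each $\lambda\in\Lambda$ there is a definable homomorphism $\chi_\lambda:Q\to K^\times$ with differential $\lambda$ such that $S_\lambda(yx)=\chi_\lambda(y)S_\lambda(x)$ for all $y\in Q$ and $x\in C(\h)$.

$(2)$ For each $x\in C(\h)$ there is $y\in Q$ such that the sets $S_\lambda(yx)$, $\lambda\in\Lambda$, are pairwise disjoint.
\end{lem}

\begin{proof}
(1) Put $F_0:=0$ and
\[
F_{j+1}:=\{v\in V_\lambda:(\ad X-\lambda(X))v\in F_j\text{ for all }X\in\h\}.
\]
By Lie's theorem this increasing chain reaches $V_\lambda$. It is preserved by $C(\h)$, since $C(\h)$ normalizes $\h$ and fixes $\lambda$. So $C(\h)$ acts on $W:=\bigoplus_jF_{j+1}/F_j$, with the same eigenvalues as on $V_\lambda$. Each $X\in\h$ acts on $W$ as the scalar $\lambda(X)$. Hence the action of $Q$ on $\End_K(W)$ by conjugation has zero differential, and so it is trivial. Thus each $y\in Q$ acts on $W$ as a scalar $\chi_\lambda(y)$, and (1) follows.

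(2) Choose $X\in\h$ at which the roots take distinct values, and a definable curve $\alpha$ in $Q$ with $\alpha(0)=e$ and $\alpha'(0)=X$. For $\lambda\neq\mu$, $a\in S_\lambda(x)$ and $b\in S_\mu(x)$, consider the function
\[
t\mapsto a\chi_\lambda(\alpha(t))-b\chi_\mu(\alpha(t)).
\]
At $t=0$ it has a nonzero value if $a\neq b$, and the nonzero derivative $a(\lambda(X)-\mu(X))$ if $a=b$. So for small $t>0$ none of these finitely many functions vanishes, and we take $y:=\alpha(t)$.
\end{proof}

\begin{prop}\label{Cnilp}
The group $C(\h)$ is nilpotent.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of $A\in\End(\g)$ with at most $|\Lambda|$ distinct eigenvalues in $K$. This set is algebraic, because the number of distinct eigenvalues of $A$ is the rank of Hermite's matrix $(\tr A^{i+j})_{0\leq i,j<\dim\g}$. (That matrix equals $B^{\mathsf T}DB$, where $B$ is the Vandermonde matrix with one row for each distinct eigenvalue and $D$ is the diagonal matrix of multiplicities.)

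For $y\in Q$ we have $S_\lambda(y)=\{\chi_\lambda(y)\}$, so $\Ad(Q)\sub\Sigma$. Since $\chi_0=1$, Lemma \ref{separate}(2) with $x=e$ gives $g\in Q$ such that $\g^1(g)=\h$. Lemma \ref{spread}, with $L=Q$, now yields $\Ad(G)\sub\Sigma$.

Let $x\in C(\h)$ and take $y$ as in Lemma \ref{separate}(2). The $|\Lambda|$ sets $S_\lambda(yx)$ are nonempty and disjoint, and their union has at most $|\Lambda|$ elements. So each of them is a singleton, and hence so is each $S_\lambda(x)$.

It follows that $C(\h)$ acts unipotently, by conjugation, on $\bigoplus_\lambda\End_K(V_\lambda)$. By Kolchin's theorem, $C(\h)$ is nilpotent modulo the elements which act as a scalar on every $V_\lambda$. These elements have central image in $\Ad(C(\h))$, so $\Ad(C(\h))$ is nilpotent. Finally, the kernel of $\Ad$ is central.
\end{proof}

\begin{thm}\label{corr}
The map $H\mapsto\Lie(H)$ is a bijection from the Cartan subgroups of $G$ onto the Cartan subalgebras of $\g$. Its inverse is $\h\mapsto C(\h)$.
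\end{thm}

\begin{proof}
By Lemma \ref{carter} the map is well defined and surjective. Let $H$ be a Cartan subgroup with Lie algebra $\h$, and let $x\in H$. Then $x\in N$, and $\Ad(x)$ is unipotent on $\h$ by Lemma \ref{nilp}(1). So $x$ acts unipotently on the span of $\Lambda$ in $\Hom_R(\h,K)$. It also acts there with finite order, since it permutes $\Lambda$. In characteristic zero this forces it to act trivially. Thus $H\leq C(\h)$, and equality follows from Proposition \ref{Cnilp} and the maximality of $H$.
\end{proof}

\section{Regular points}

We keep the assumptions of \S4 on $G$, and recover \cite[Thm.\,5.14 and Cor.\,5.15]{BBO}.

\begin{thm}\label{regular}
For $g\in G$ the following are equivalent:

$(1)$ $g$ is regular;

$(2)$ $\g^1(g)$ is a Cartan subalgebra of $\g$, and

$(3)$ $r(g)=\rk\g$.

\noindent In this case $C(\g^1(g))$ is the only Cartan subgroup of $G$ containing $g$.
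\end{thm}

\begin{proof}
By Proposition \ref{key}, (1) implies (2), and clearly (2) implies (3). Since $r(x)$ is the multiplicity of $1$ as a root of the characteristic polynomial of $\Ad(x)$, the sets $\{x:r(x)\leq j\}$ are open. The open set $\{x:r(x)<\rk\g\}$ misses the dense set $\Reg(G)$, so it is empty. Hence $\{x:r(x)=\rk\g\}$ is open, and (3) implies (1).

A regular point $g$ lies in some Cartan subgroup by Corollary \ref{field}. If $H$ is any such subgroup, then $\h\sub\g^1(g)$ by Lemma \ref{nilp}(1), and both spaces have dimension $\rk\g$. So $H=C(\g^1(g))$ by Theorem \ref{corr}.
\end{proof}

\begin{cor}
A definably connected group in an arbitrary o-minimal structure has a large definable subset each of whose points lies in exactly one Cartan subgroup.
\end{cor}

\begin{proof}
Take the set $\Omega$ from the proof of Theorem \ref{main}, and apply Theorem \ref{regular} to each factor $G_i$.
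\end{proof}

\end{document}
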